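# Instance-Independent Quantum Approximate Optimization Algorithm for Weighted Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Locating the maximum power or data section of a network is a weighted Max-Cut problem. The Quantum Approximate Optimization Algorithm (QAOA) can address it, but only with suitable parameters. Jing, Wang and Li proposed transferring these parameters from seed graphs, and found numerically that the results are comparable with the Goemans–Williamson algorithm. We prove that one parameter vector can serve a whole class of networks. For any hyperfinite class of bounded-degree graphs and any $\varepsilon,\eta\in(0,1)$, a single vector gives mean approximation ratio at least $1-\varepsilon$ on every graph of the class, for all weights outside a set of volume $\eta^m$, where $m$ is the number of edges. This covers planar graphs, graphs excluding a fixed minor, and lattices of any fixed dimension. The depth and the parameters are independent of the graph, its size and its weights. We also prove that hyperfiniteness is necessary, even if the parameters are optimized for each instance.

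## I. Introduction

Quantum computing is being explored for many tasks in the operation of power networks. One of them is to find the section that carries the most power or data [1]. This is a Max-Cut problem whose weights change with the output of distributed energy resources. The problem is NP-hard in general, and the Goemans–Williamson (GW) algorithm guarantees the ratio $0.878$ [2].

QAOA [3] approaches Max-Cut with a circuit of $p$ layers and $2p$ parameters. Training them for every instance is expensive, so they are often reused [4]. Jing, Wang and Li [1] transfer parameters between weighted graphs through tables indexed by size and normalized density. Their evidence is numerical and concerns targets with 24 vertices. Other transfer and learning rules have followed [5]–[7]. Sureshbabu *et al.* [6] justified a rescaling rule for high-girth regular graphs with independent weights, in the limit of large degree. Their theorem relates weighted to unweighted QAOA, but does not show that either is near the optimum.

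This work proves that transferred parameters come arbitrarily close to the optimum at a depth independent of the network size, and identifies exactly the bounded-degree classes on which this is possible. We start from parameters for small seed problems and replace each mixer step by a fixed sequence of ordinary QAOA layers. On a large graph, this sequence exploits the differences between nearby weights to freeze a small separating set of vertices. The seed circuit then runs on the remaining pieces in parallel. The separator is never computed or supplied to the circuit.

## II. Maximum Section Problem Formulation

Fix $\Delta\ge2$. Each network $G=(V,E)$ is a connected simple graph with $n\ge3$ vertices, $m$ edges and maximum degree at most $\Delta$. Thus $n/2\le m\le\Delta n/2$, and a ball of radius $r$ has at most $\Delta^{r+1}$ vertices. For weights $w\in[-1,1]^E$, the value of a cut $z\in\{-1,1\}^V$ is

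$$C(z)=\sum_{ij\in E}w_{ij}\frac{1-z_iz_j}{2}.$$

Its maximum is $C_{\max}(G,w)$. Power and traffic weights are nonnegative, but we also allow signs. A random cut shows that $C_{\max}\ge\frac12\sum w_{ij}$.

Call $G$ **$(\delta,L)$-separable** if deleting at most $\delta n$ vertices leaves components with at most $L$ vertices each. A class $\mathcal G$ is **hyperfinite** [8] if, for every $\delta>0$, there is an $L$ such that all its members are $(\delta,L)$-separable. Planar graphs and graphs excluding a fixed minor form such classes [9], [10].

## III. QAOA for the Max-Cut Problem

Let $X_i,Y_i,Z_i$ be the Pauli operators at vertex $i$, and put

$$H_B=\sum_iX_i,\qquad H_C=\sum_{ij\in E}w_{ij}\frac{I-Z_iZ_j}{2}.$$

For $\theta=(\gamma,\beta)\in\mathbb R^{2p}$, QAOA prepares

$$|\theta\rangle=e^{-\mathrm i\beta_pH_B}e^{-\mathrm i\gamma_pH_C}\cdots e^{-\mathrm i\beta_1H_B}e^{-\mathrm i\gamma_1H_C}|+\rangle^{\otimes n}.$$

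The mean value of the measured cut is $C_\theta(G,w)=\langle\theta|H_C|\theta\rangle$.

For $u\in\mathbb R^E$ write $J[u]=\sum u_{ij}Z_iZ_j$. A *pulse* is an evolution under $H_B$ or $J[w]$ for a real time. Since $H_C=\text{const}-J[w]/2$, every finite pulse sequence is a QAOA circuit up to a phase.

We use the bracket $[\![A,A']\!]=[A,A']/(2\mathrm i)$, so that $[\![X,Y]\!]=Z$ and cyclically. A *Lie expression of length $q$* is a real linear combination of nested brackets, each containing at most $q$ occurrences of the generators.

## IV. Instance-Independent QAOA

Fixed parameters are known to give the ratio $0.7559$ on unweighted cubic graphs at $p=2$ [11], and the cut fraction $0.8971$ on high-girth cubic graphs at $p=17$ [12]. Near-optimality at size-independent depth has recently been proved for the unweighted cycle [13] and for the Sherrington–Kirkpatrick model [14]. To our knowledge it has not been established for planar graphs or higher-dimensional lattices, even with parameters optimized for each instance.

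**Theorem 1.** *Let $\mathcal G$ be hyperfinite and let $\varepsilon,\eta\in(0,1)$. There are a depth $p$ and a vector $\theta\in\mathbb R^{2p}$ such that every $G\in\mathcal G$ satisfies*

$$\operatorname{vol}\{w\in[-1,1]^E:\ C_\theta<C_{\max}-\varepsilon m\}\le\eta^m,\tag{1}$$

$$\operatorname{vol}\{w\in[0,1]^E:\ C_\theta<(1-\varepsilon)C_{\max}\}\le\eta^m.\tag{2}$$

Here vol is Lebesgue measure. The resulting algorithm has three steps.

**Step 1:** Fix $\theta$ once for the class and the desired accuracy.

**Step 2:** Scale the weights of the target network into $[-1,1]$. Optionally, add a small random perturbation, which extends the guarantee to every weight vector (Section VII).

**Step 3:** Run the standard QAOA circuit with $\theta$ and measure.

## V. Parameter Transfer Strategy

The vector $\theta$ is built in four substeps. The lemmas stated here are proved in the Methods.

The strategy draws on earlier ideas. Selecting frequencies through commutators and polynomial approximation comes from ensemble control [15]. Mao *et al.* [16] used this kind of selection to show that, for one fixed generically weighted graph, every $X_i$ lies in the QAOA Lie algebra. Their polynomials depend on that instance. Global pulses are also known to be universal for engineered couplings [17], [18], and approximation through separators is classical [9]. The main new ingredient is Lemma 4, in which a single Lie expression executes a local algorithm on every graph.

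**Substep 1: Choose the seed parameters.** The following is a uniform version of the adiabatic argument in [3].

**Lemma 1.** *For every $L$ and $\delta>0$ there is a parameter vector $\theta^0$ with the following property. For every real diagonal cost operator $H$ on at most $L$ qubits with $\|H\|\le\Delta L$, QAOA with $\theta^0$ gives $\langle H\rangle\ge\max H-\delta$.*

**Substep 2: Label the transitions by frequency.** A *transition* $\ell$ at a vertex $i=i(\ell)$ is a pair $\{s,-s\}$ of opposite sign patterns on the neighbors of $i$. Regard $s$ as a vector in $\mathbb R^E$, with entry $s_j$ on the edge $ij$ and zero elsewhere. Choose the representative $s_\ell$ so that the *frequency* $\lambda_\ell=s_\ell\cdot w$ is nonnegative.

Let $\Pi_s$ project the neighbors of $i$ onto the pattern $s$ in the $Z$ basis, and set

$$P_\ell=\Pi_{s_\ell}+\Pi_{-s_\ell},\qquad Q_\ell=\Pi_{s_\ell}-\Pi_{-s_\ell}.$$

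Let $h_i=\sum_jw_{ij}Z_j$. For an even function $f$ and an odd function $g$, define

$$X[f]=\sum_iX_if(h_i)=\sum_\ell f(\lambda_\ell)X_{i(\ell)}P_\ell,$$

$$Y[g]=\sum_iY_ig(h_i)=\sum_\ell g(\lambda_\ell)Y_{i(\ell)}Q_\ell.$$

Fix a large integer $K$. For $a=1,\dots,\Delta K$, let $f_a$ be a continuous even function such that

- $f_a(x)=0$ unless $(a-1)/K<|x|<a/K$;
- $f_a(x)=1$ when $|x|$ lies in that interval at distance at least $K^{-2}$ from its ends.

Put $g_a(x)=\operatorname{sgn}(x)f_a(x)$, which is also continuous.

A labelling of the transitions by $\{1,\dots,\Delta K\}$ is *$\rho$-proper* if distinct transitions whose vertices are within distance $\rho$ have different labels. A labelling defines the operators

$$T_a=\sum_{\ell\text{ labelled }a}X_{i(\ell)}P_\ell,\qquad T'_a=\sum_{\ell\text{ labelled }a}Y_{i(\ell)}Q_\ell.$$

**Lemma 2.** *Suppose $\xi:=2^{2\Delta+1}\Delta^{\rho+1}/K<1$. To each $(G,w)$ one can assign a $\rho$-proper labelling and a set of "bad" vertices with two properties.*

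1. *At every vertex that is not bad, and for every $a$, the terms of $X[f_a]$ and $Y[g_a]$ equal those of $T_a$ and $T'_a$, respectively.*
2. *For $w$ uniform in $[-1,1]^E$ and $\zeta>0$, the probability of having at least $\zeta n$ bad vertices is at most $\big(2\,\xi^{\zeta/\Delta^{2\rho+2}}\big)^n$.*

**Substep 3: Select a separator by a local rule.** The *transition graph* $\Gamma$ has the transitions as its nodes. Distinct nodes $\ell,\ell'$ are adjacent when $s_\ell\cdot s_{\ell'}\ne0$. Transitions at adjacent vertices have inner product $\pm1$, so they are always adjacent. Transitions at vertices at distance two or more never are. Hence $\Gamma$ has maximum degree at most $d_*=(\Delta+1)2^\Delta$, and its number of nodes satisfies $n\le n_\Gamma\le2^\Delta n$.

A *$t$-local rule* assigns a value $\chi(\ell)\in\{0,1\}$ that depends only on the isomorphism type of the rooted, labelled ball of radius $t$ around $\ell$ in $\Gamma$. Below, $\log^*$ is the iterated logarithm.

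**Lemma 3.** *Let $\mathcal G$ be hyperfinite and $\alpha\in(0,1)$. There is an $L$ such that, for every $K$, some $t$-local rule with $t=O(\log^*K)$ has the following property. For every $G\in\mathcal G$ and every $(2t+2)$-proper labelling, there is a set $U$ of nodes such that:*

- *$\chi$ vanishes exactly on $U$ and its neighbors in $\Gamma$;*
- *$|U|\le2\alpha n_\Gamma$;*
- *every component of $\Gamma-U$ has at most $L$ nodes.*

*The implied constant depends only on $\mathcal G$, $\Delta$ and $\alpha$.*

**Substep 4: Compile the rule into pulses.** The full mixer is $H_B=\sum_\ell X_{i(\ell)}P_\ell$. We retain only the transitions that the rule accepts.

**Lemma 4.** *For every $K$ and every $t$-local rule $\chi$ with $t\ge1$, there is a Lie expression $\Phi$ such that*

$$\Phi(T,T')=\sum_\ell\chi(\ell)X_{i(\ell)}P_\ell\tag{3}$$

*for every $G$ and every $(2t+2)$-proper labelling. Its length is $q\le e^{ct}$, where $c$ depends only on $\Delta$.*

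Let $\widetilde\Phi$ be the same expression with $X[f_a],Y[g_a]$ in place of $T_a,T'_a$.

**Lemma 5.** *Fix $\Phi$, $k$ and $\delta'>0$. For every sufficiently small real $\tau$ there is a pulse sequence $V_\tau$, with times independent of $G$ and $w$, such that*

$$\|V_\tau^\dagger OV_\tau-O-\mathrm i\tau[\widetilde\Phi,O]\|\le\delta'|\tau|\,\|O\|$$

*for all $G$, all $w\in[-1,1]^E$ and all operators $O$ on at most $k$ qubits.*

The transferred vector $\theta$ keeps every cost step of $\theta^0$. It replaces each mixer step $e^{-\mathrm i\beta^0_jH_B}$ by $(V_{\beta^0_j/N})^N$, for a large integer $N$.

## VI. Justification of the Parameter Transfer Strategy

### A. Comparison with the Maximum Cut

We now prove Theorem 1. Put

$$\delta=\frac{\varepsilon}{8\Delta+4},\qquad \alpha=\frac{\delta}{(\Delta+1)2^{\Delta+1}}.$$

Take $L$ from Lemma 3 and $\theta^0$ from Lemma 1.

*Choice of $K$.* For each $K$, Lemmas 3 and 4 supply $t$, $\Phi$ and $q$. Set $\rho=2t+2$ and $\zeta=\delta/(L\Delta^{2q+1})$. Since $t=O(\log^*K)$ and $q\le e^{ct}$,

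$$\frac{\zeta}{\Delta^{2\rho+2}}\log\frac1\xi\ \ge\ \frac{\log K-O(\log^*K)}{\exp\exp O(\log^*K)}\longrightarrow\infty.$$

Fix $K$ so large that $\xi<1$ and $2\xi^{\zeta/\Delta^{2\rho+2}}\le(\eta/2)^\Delta$. By Lemma 2, the weights with at least $\zeta n$ bad vertices have volume at most $2^m(\eta/2)^{\Delta n}\le\eta^m$. Consider any other $w$, with its labelling and the set $U$ of Lemma 3.

*Blocks.* Let $V_0=\{i(\ell):\ell\in U\}$, and let $R$ consist of $V_0$ and its neighbors in $G$. Then $|R|\le(\Delta+1)|U|\le\delta n$. Call the components of $G-R$ *blocks*. Choosing one transition at each vertex of a block gives a connected subset of $\Gamma-U$, so each block has at most $L$ vertices.

Every transition at a vertex outside $R$ has $\chi=1$. Every transition at a vertex adjacent to $V_0$ has $\chi=0$. The outer boundary $\partial S$ of a block $S$ lies in $R\setminus V_0$, so all transitions at $\partial S$ have $\chi=0$.

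Let $\mathcal A_S$ be the algebra generated by all operators on $S$ and by the $Z_j$ with $j\in\partial S$. A term of (3) at a vertex outside $S\cup\partial S$ acts trivially on $S$ and diagonally on $\partial S$. It therefore commutes with $\mathcal A_S$. With $B_S=\sum_{i\in S}X_i$, we obtain

$$[\Phi(T,T'),O]=[B_S,O]\qquad(O\in\mathcal A_S).$$

Call $S$ *clean* if no bad vertex is within distance $2q$ of it. The blocks that are not clean contain at most $\zeta n\Delta^{2q+1}L=\delta n$ vertices in total.

Expand each nested bracket of $\Phi$ into brackets of single-vertex terms. The term at a vertex is supported on its closed neighborhood. Such a bracket contributes to the commutator with $O$ only if these neighborhoods form a connected overlapping family that meets $S\cup\partial S$. All its vertices then lie within distance $2q$ of $S$. For a clean block, Lemma 2 thus gives the exact identity

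$$[\widetilde\Phi,O]=[B_S,O]\qquad(O\in\mathcal A_S).\tag{4}$$

*Evolution of a clean block.* Let $H_S\in\mathcal A_S$ be the part of $H_C$ on the edges meeting $S$, so $\|H_S\|\le\Delta L$. On $\mathcal A_S$, conjugation by $e^{-\mathrm i\gamma H_C}$ equals conjugation by $e^{-\mathrm i\gamma H_S}$. Apply Lemma 5 with $k=(\Delta+1)L$. Together with (4) and Taylor's theorem, it gives

$$\|V_\tau^\dagger OV_\tau-e^{\mathrm i\tau B_S}Oe^{-\mathrm i\tau B_S}\|\le(\delta'|\tau|+2L^2\tau^2)\|O\|\qquad(O\in\mathcal A_S).\tag{5}$$

Compare the actual circuit with the ideal circuit that runs $\theta^0$ using $B_S$ and $H_S$. Let $\mathcal E_j$ and $\mathcal E^0_j$ be the conjugations by their corresponding steps. Then

$$\mathcal E_1\cdots\mathcal E_r-\mathcal E^0_1\cdots\mathcal E^0_r=\sum_j\mathcal E_1\cdots\mathcal E_{j-1}(\mathcal E_j-\mathcal E^0_j)\mathcal E^0_{j+1}\cdots\mathcal E^0_r.$$

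All these maps preserve norms, and the ideal ones preserve $\mathcal A_S$. Apply the identity to $H_S$. The cost steps contribute zero, and (5) bounds the others. The two expectations of $H_S$ therefore differ by at most

$$\Delta L\sum_j\big(\delta'|\beta^0_j|+2L^2(\beta_j^0)^2/N\big).$$

Choose $\delta'$, and then $N$, to make this at most $\delta$. None of our choices depends on $G$ or $w$.

*The cut value.* The ideal circuit conserves the $Z$ values on $\partial S$. For each assignment of these values, it is QAOA on $S$ for a diagonal cost of norm at most $\Delta L$. The maximum of this cost is at least $C_{\max}(G[S],w)-b_S$, where $b_S$ counts the edges leaving $S$. Lemma 1 gives

$$\langle\theta|H_S|\theta\rangle\ge C_{\max}(G[S],w)-b_S-2\delta.$$

Let $m'$ count the edges that are not inside a clean block. Each has an endpoint in $R$ or in a block that is not clean, so $m'\le2\Delta\delta n$. No edge meets two blocks, and every edge contributes between $-1$ and $1$. Hence

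$$C_\theta\ge\sum_{S\text{ clean}}C_{\max}(G[S],w)-m'-2\delta n\ge C_{\max}(G,w)-2m'-2\delta n.$$

The loss is at most $(4\Delta+2)\delta n\le\varepsilon m$, which proves (1).

For (2), put $\kappa=\eta/(2e)$ and apply (1) with $\varepsilon\kappa/2$ and $\eta/2$ in place of $\varepsilon$ and $\eta$. The nonnegative weights with $\sum w_{ij}<\kappa m$ have volume at most $(\kappa m)^m/m!\le(\eta/2)^m$. For all other nonnegative weights, $C_{\max}\ge\kappa m/2$, so an additive loss of $\varepsilon\kappa m/2$ is at most $\varepsilon C_{\max}$. The total excluded volume is at most $2(\eta/2)^m\le\eta^m$. This vector $\theta$ satisfies both (1) and (2). ∎

### B. Comparison with Optimized Parameters

On the instances covered by (2), retraining at any depth can improve the mean ratio by at most $\varepsilon$. On a class that is not hyperfinite, retraining at bounded depth cannot recover the guarantee.

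**Theorem 2.** *Suppose $\mathcal G$ is not hyperfinite. Then there is an $\varepsilon\in(0,1)$ with the following property. For every $p$, there are a graph $G\in\mathcal G$ and a box in $[0,1]^E$ of volume $\varepsilon^m$ such that*

$$C_\theta(G,w)<(1-\varepsilon)C_{\max}(G,w)$$

*for every $w$ in the box and every $\theta\in\mathbb R^{2p}$.*

The proof is in Methods F. At constant depth, it extends the symmetry obstruction that Bravyi *et al.* [19] found on bipartite expanders. Taking $\eta<\varepsilon$ shows that **the conclusion of Theorem 1 holds for a bounded-degree class if and only if the class is hyperfinite.**

### C. Comparison with the GW Algorithm

For $\varepsilon\le0.12$, the ratio in (2) exceeds the GW guarantee at every network size. This is not a quantum speedup, since separators also give classical approximation schemes [9].

## VII. Application to Cyber-Physical Power Systems

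Networks need not be planar for Theorem 1 to apply. Suppose the buses lie in $\mathbb R^d$, every line has length at most one, and each unit cube contains a bounded number of buses. Lines may cross. Lay down a randomly shifted grid of side $b$, and delete the buses within distance one of a wall. The expected deleted fraction is at most $2d/b$, and the remaining components have size $O(b^d)$. These networks therefore form a hyperfinite class.

The weights need not be independent either. Under any joint density bounded by $\phi^m$, the failure probability is at most $(\phi\eta)^m$. Power flows may obey exact constraints and have no joint density. The optional perturbation of Step 2 covers that case.

**Corollary 1.** *Let $\mathcal G$ be hyperfinite, $\varepsilon\in(0,1)$ and $\sigma=\varepsilon/8$. There is one vector $\theta$ with the following property for every $G\in\mathcal G$ and every $w\in[-1,1]^E$. Draw $u$ uniformly from $[-1,1]^E$, and run QAOA with the weights $w'=(1-\sigma)w+\sigma u$. With probability at least $1-2^{-m}$ over $u$, the mean cut value under the original weights is at least $C_{\max}(G,w)-\varepsilon m$.*

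*Proof.* Apply (1) with accuracy $\varepsilon/2$ and $\eta=\sigma$. The density of $w'$ is at most $(2\sigma)^{-m}$, so $w'$ is exceptional with probability at most $2^{-m}$. Replacing $w$ by $w'$ changes each cut value by at most $2\sigma m$. The total loss is at most $\varepsilon m/2+4\sigma m=\varepsilon m$. ∎

For unweighted graphs, this gives the ratio $1-2\varepsilon$.

Bound (1) also applies, without perturbation, to the Edwards–Anderson spin glass on boxes of $\mathbb Z^d$, with i.i.d. couplings of bounded density on $[-1,1]$. There QAOA reaches the ground-state energy per spin when $n\to\infty$ first and $p\to\infty$ afterwards.

## VIII. Conclusions

On a hyperfinite class of bounded degree, the parameter tables of [1] can be replaced by one vector for each accuracy. That vector is provably near-optimal at every network size, outside an exponentially small volume of weights. No other bounded-degree class admits such a guarantee.

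The analysis assumes noiseless gates. The constructed depth is very large and we give no useful bound on it, so these circuits are not proposed for present hardware. Some growth is unavoidable, because long unweighted cycles already need $p=\Omega(1/\varepsilon)$ [13], [19]. The exceptional set may also contain structured instances, such as those with equal weights. Whether these can always be handled without perturbation remains open.

## IX. Methods

### A. Seed Parameters (Lemma 1)

For $k\le L$ qubits, let $H(s)=(1-s)H_B+sH$ on $0\le s\le s_0$. Choose $s_0<1$ so that $(1-s_0)L/s_0\le\delta/2$.

The off-diagonal entries of $H(s)$ are nonnegative and connect the hypercube. By the Perron–Frobenius theorem its top eigenvalue is simple. By compactness, the gap has a positive lower bound that is uniform in $k$, $H$ and $s\le s_0$.

Testing on a basis state shows that the top eigenvalue of $H(s_0)$ is at least $s_0\max H$. Since $\|H_B\|\le L$, its eigenvector has $\langle H\rangle\ge\max H-\delta/2$.

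By the adiabatic theorem [20], traversing this linear path in time $T$ takes $|+\rangle^{\otimes k}$ to that eigenvector, up to a phase and an error $O(1/T)$. The constant depends only on the gap and norm bounds. Trotterization in $p_0$ steps adds an error $O((T+T^2)/p_0)$, again uniformly, and its angles do not depend on $H$. Take $T$ large, and then $p_0$ large. ∎

### B. Frequency Labels (Lemma 2)

At most $\mu=2^\Delta\Delta^{\rho+1}$ transitions lie at vertices within distance $\rho$ of a given vertex. Call $\ell$ *good* if both of the following hold:

- $\lambda_\ell$ is at distance at least $K^{-2}$ from every multiple of $1/K$;
- $|\lambda_\ell-\lambda_{\ell'}|>1/K$ for every other transition $\ell'$ whose vertex is within distance $\rho$ of $i(\ell)$.

A vertex is *bad* if one of its transitions is not good.

Give each good transition the label $\lceil K\lambda_\ell\rceil$. This partial labelling is $\rho$-proper. It extends greedily to all transitions, because $\xi<1$ implies $K>\mu$. Property 1 follows from the definitions of $f_a$ and $g_a$.

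For property 2, fix the representatives independently of $w$, so that $\lambda_\ell=|s_\ell\cdot w|$. Conditioning on all weights except one shows that the first condition fails with probability at most $2/K$.

For $\ell\ne\ell'$, both $s_\ell+s_{\ell'}$ and $s_\ell-s_{\ell'}$ are nonzero integer vectors. At a common vertex this holds by definition. At different vertices the supports differ, since $G$ is connected and $n\ge3$. The same conditioning then gives $\Pr(|\lambda_\ell-\lambda_{\ell'}|\le1/K)\le2/K$. So a vertex is bad with probability at most $2^\Delta\cdot2\mu/K=\xi$.

For vertices at mutual distances at least $2\rho+2$, the events of being bad depend on disjoint sets of weights and are independent. Any set of at least $\zeta n$ vertices contains such a subset of size at least $\zeta n/\Delta^{2\rho+2}$. A union bound over at most $2^n$ subsets completes the proof. ∎

### C. The Local Separator (Lemma 3)

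We combine deterministic color reduction [21] with a greedy partition in the style of [22]. Put $\delta_0=\alpha^2/(2^{\Delta+2}d_*)$. Choose $L_0$ so that every $G\in\mathcal G$ is $(\delta_0,L_0)$-separable, and set $L=2^\Delta L_0$. The transitions at the deleted vertices form a set $U_0$ with

$$|U_0|\le\frac{\alpha^2n_\Gamma}{4d_*},$$

and the components of $\Gamma-U_0$ have at most $L$ nodes. The set $U_0$ is used only in the analysis.

First, we compute a coloring with a bounded number of colors in which nodes within distance $2L$ in $\Gamma$ have different colors. We will take $t\ge2L$, so the labels already have the latter property. Suppose the current colors have $k$ bits. For each other node within distance $2L$, a node records the first position where their colors differ, together with its own bit there. The set of these records is its new color.

Two nodes within distance $2L$ still get different colors, because each holds a record inconsistent with the other's old color. The new colors need $O(\log k)$ bits. After $O(\log^*K)$ repetitions, the number of colors is bounded in terms of $\Delta$ and $L$.

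Second, we remove small sets. Initially all nodes are *live* and $U$ is empty. A connected live set $W$ is *admissible* if $|W|\le L$ and it has at most $\alpha|W|$ live neighbors outside itself.

A *sweep* processes the colors in turn. Each live node of the current color that belongs to an admissible set chooses one, breaking ties by labels. The live outer neighbors of the chosen set join $U$. These neighbors and the set itself then cease to be live. Simultaneous choices involve disjoint balls of radius $L$, so they do not interfere. After $\lceil2L/\alpha\rceil$ sweeps, all nodes that are still live join $U$.

The components of $\Gamma-U$ are exactly the chosen sets. The sweeps add at most $\alpha n_\Gamma$ nodes to $U$, so it remains to bound the final addition.

Suppose a sweep starts with at least $\alpha n_\Gamma$ live nodes, and consider the components of the live graph after deleting $U_0$. Their live outer neighbors lie in $U_0$, so the numbers of these neighbors sum to at most $d_*|U_0|$. The inadmissible components thus cover at most $d_*|U_0|/\alpha\le\alpha n_\Gamma/4$ nodes. Also $|U_0|\le\alpha n_\Gamma/4$. Hence there are at least $\alpha n_\Gamma/(2L)$ admissible components.

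Each of them loses a node during the sweep. Indeed, if it is intact when one of its nodes is processed, it is still admissible, and that node is removed. It follows that fewer than $\alpha n_\Gamma$ nodes are live after the last sweep, and $|U|\le2\alpha n_\Gamma$.

One further round determines the neighbors of $U$. The whole procedure takes $O(\log^*K)$ rounds of communication along $\Gamma$, and so defines the required local rule. ∎

### D. The Selective Mixer (Lemma 4)

For a diagonal operator $A$, write $A=Z_i\,\partial_iA+A'$, where neither $\partial_iA$ nor $A'$ involves qubit $i$. If $F$ is diagonal and does not involve qubit $i$, then

$$[\![A,X_iF]\!]=Y_iF\,\partial_iA,\qquad[\![A,Y_iF]\!]=-X_iF\,\partial_iA.\tag{6}$$

**First, we extract two-body terms.** Let $\mathcal D$ be the span of those $Z$-monomials that are supported in the closed neighborhood of some vertex. For $A\in\mathcal D$, the operator $\partial_iA$ is supported within distance two of $i$. Distinct transitions with the same label lie at vertices more than $2t+2\ge4$ apart. So the cross terms vanish in

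$$\mathcal N_aA:=[\![T_a,[\![A,T_a]\!]]\!]=\sum_{\ell\text{ labelled }a}Z_{i(\ell)}P_\ell\,\partial_{i(\ell)}A.\tag{7}$$

The projectors $P_\ell$ at a vertex sum to the identity. Hence $\mathcal N=\sum_a\mathcal N_a$ satisfies $\mathcal NA=\sum_iZ_i\partial_iA$. It multiplies each monomial by its degree and preserves $\mathcal D$. The projection of $\mathcal D$ onto degree two is therefore

$$\mathcal P=\prod_{\substack{0\le k\le\Delta+1\\k\ne2}}\frac{\mathcal N-k}{2-k}.$$

Let $d_\ell$ be the degree of $i=i(\ell)$, and put $c_\ell=2^{1-d_\ell}$. Expanding $\Pi_s=\prod_j(I+s_jZ_j)/2$ gives $\mathcal P(Z_iQ_\ell)=c_\ell J[s_\ell]$. Also,

$$P_\ell\,\partial_iJ[u]=(s_\ell\cdot u)Q_\ell,\qquad Q_\ell\,\partial_iJ[u]=(s_\ell\cdot u)P_\ell.\tag{8}$$

From (7) and (8),

$$\mathcal P\mathcal N_aJ[u]=J[M_au],\qquad M_au:=\sum_{\ell\text{ labelled }a}c_\ell(s_\ell\cdot u)s_\ell.\tag{9}$$

Since $P_\ell Q_\ell=Q_\ell$, we also have

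$$\mathcal P[\![T_a,T'_a]\!]=J[u_a],\qquad u_a:=\sum_{\ell\text{ labelled }a}c_\ell s_\ell.\tag{10}$$

Starting from (10), we can thus apply any polynomial in the maps $M_b$ to $u_a$, using a Lie expression independent of the graph. Each factor $M_b$ adds at most $2\Delta+4$ to its length.

**Second, we test for labelled walks.** Suppose $b$ is not the label of $\ell$. By properness, $\ell$ has at most one neighbor $\ell'$ labelled $b$. If it exists, $M_bs_\ell=c_{\ell'}(s_{\ell'}\cdot s_\ell)s_{\ell'}$. Otherwise $M_bs_\ell=0$.

Fix a label $a$. A *word* is a sequence $\omega=(a_0,\dots,a_k)$ of labels with $a_0=a$, $1\le k\le t+1$, and consecutive entries distinct. Define

$$W_\omega=M_{a_0}M_{a_1}\cdots M_{a_{k-1}}M_{a_k}M_{a_{k-1}}\cdots M_{a_1}.$$

This map follows the word outward and then retraces it. Let $\ell$ have label $a$. If $\Gamma$ has a walk $\ell=\ell_0,\dots,\ell_k$ with labels $\omega$, then

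$$W_\omega s_\ell=\Big(\prod_{j=1}^kc_{\ell_{j-1}}c_{\ell_j}(s_{\ell_{j-1}}\cdot s_{\ell_j})^2\Big)s_\ell.$$

If there is no such walk, $W_\omega s_\ell=0$.

The product belongs to a set of at most $\Delta^{3k}$ positive numbers that depends only on $\Delta$ and $k$. Take a polynomial of degree at most $\Delta^{3k}$ that equals one on this set and zero at zero. Let $E_\omega$ be that polynomial evaluated at $W_\omega$. Writing $\Omega(\ell)$ for the set of words read along walks from $\ell$, we get

$$E_\omega s_\ell=\mathbf 1\{\omega\in\Omega(\ell)\}\,s_\ell.\tag{11}$$

**Third, we assemble the rule.** All labels in the ball of radius $t+1$ around $\ell$ are distinct. So $\Omega(\ell)$ determines the labelled ball of radius $t$, and hence $\chi(\ell)$. Moreover $|\Omega(\ell)|\le d_*^{t+2}$.

Regard $\chi$ as a function on sets of at most $d_*^{t+2}$ words, equal to zero on sets that never occur. Möbius inversion gives real coefficients $\widehat\chi$ with $\chi(\Omega)=\sum_{\Omega'\subseteq\Omega}\widehat\chi(\Omega')$. By (11), the map

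$$\sum_{|\Omega'|\le d_*^{t+2}}\widehat\chi(\Omega')\prod_{\omega\in\Omega'}E_\omega$$

multiplies $s_\ell$ by $\chi(\ell)$ for every $\ell$ labelled $a$. The products may be taken in any fixed order.

For these $\ell$ we also have $M_as_\ell=c_\ell d_\ell s_\ell$. The positive number $c_\ell d_\ell$ takes at most $\Delta$ values. So a fixed polynomial in $M_a$ of degree below $\Delta$ multiplies $s_\ell$ by $1/(c_\ell d_\ell)$. Applying both maps to $u_a$ gives a Lie expression for $J[v_a]$, where

$$v_a=\sum_{\ell\text{ labelled }a}\frac{\chi(\ell)}{d_\ell}s_\ell.$$

For $\ell$ labelled $a$ we have $s_\ell\cdot v_a=\chi(\ell)$. Equations (6) and (8) now give

$$[\![T'_a,J[v_a]]\!]=\sum_{\ell\text{ labelled }a}\chi(\ell)X_{i(\ell)}P_\ell.$$

Summing over $a$ proves (3).

Each monomial uses at most $2(t+1)\Delta^{3(t+1)}d_*^{t+2}+\Delta$ factors $M_b$. The length is therefore at most $e^{ct}$, with $c$ depending only on $\Delta$. The number of labels affects the number of summands but not this bound. ∎

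### E. Pulse Sequences (Lemma 5)

By (6), repeated brackets of $J[w]$ with $H_B$ produce, up to sign, $\sum_iX_ih_i^{2r}$ and $\sum_iY_ih_i^{2r+1}$ for all $r\ge0$. Approximate each $f_a$ by an even polynomial and each $g_a$ by an odd polynomial, uniformly on $[-\Delta,\Delta]$. Substitution into $\Phi$ gives a Lie expression $\Lambda$ in $H_B$ and $J[w]$.

Expand $[\widetilde\Phi,O]$ and $[\Lambda,O]$ into the single-vertex terms of the operators $X[\cdot]$ and $Y[\cdot]$. Only vertices within distance $2q$ of the support of $O$ contribute. The number of contributing brackets is thus bounded independently of $G$, and each is multilinear in uniformly bounded terms. Sufficiently accurate polynomials therefore give, for all $G$ and $w$,

$$\|[\Lambda-\widetilde\Phi,O]\|\le\tfrac12\delta'\|O\|.\tag{12}$$

For each nested bracket $\Lambda_1$ with $r$ occurrences of $H_B$ and $J[w]$, there is a pulse sequence with times proportional to $x$ whose formal power series is

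$$W_1(x)=I-\mathrm ix^r\Lambda_1+O(x^{r+1}).$$

A single pulse does this for $r=1$. For the inductive step, use the standard group commutator

$$W_1W_2W_1^{-1}W_2^{-1}=I+[W_1,W_2]W_1^{-1}W_2^{-1}=I-2\mathrm ix^{r_1+r_2}[\![\Lambda_1,\Lambda_2]\!]+O(x^{r_1+r_2+1}),$$

and rescale $x$. Now write $\Lambda=\sum_jb_j\Lambda_j$ with nested brackets $\Lambda_j$, and set

$$V_\tau=\prod_jW_j\big(|b_j\tau|^{1/r_j}\big)^{\operatorname{sgn}(b_j\tau)}.$$

The number of pulses is independent of $\tau$. Hence $V_\tau^\dagger OV_\tau$ and $[\Lambda,O]$ are unchanged if both Hamiltonians are restricted to a sufficiently large, fixed-radius neighborhood of the support of $O$. There their norms are bounded independently of $G$ and $w$. Taylor's theorem gives, uniformly,

$$V_\tau^\dagger OV_\tau=O+\mathrm i\tau[\Lambda,O]+o(|\tau|)\|O\|.$$

Together with (12), this proves the lemma. ∎

### F. Necessity of Hyperfiniteness (Theorem 2)

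Since $\mathcal G$ is not hyperfinite, there is a $\delta>0$ such that, for every $L$, some member is not $(\delta,L)$-separable. Choose $\varepsilon\in(0,1)$ with $15\Delta\sqrt\varepsilon\le\delta$, and fix $p$.

For $G\in\mathcal G$, let $x$ be a maximum cut of the unweighted graph, with cut edges $E_x$. Consider the box in which $w_e\in[1-\varepsilon,1]$ on $E_x$ and $w_e\in[0,\varepsilon]$ elsewhere. Suppose some $w$ in the box and some $\theta\in\mathbb R^{2p}$ satisfy $C_\theta\ge(1-\varepsilon)C_{\max}$. It suffices to show that $G$ is then $(\delta,L)$-separable, with $L$ depending only on $p$, $\varepsilon$ and $\Delta$.

First, define $\Sigma_{ij}=x_ix_j\langle\theta|Z_iZ_j|\theta\rangle$. This matrix is positive semidefinite with unit diagonal. Symmetry under flipping all spins gives $\langle Z_i\rangle=0$. Vertices more than $2p$ apart have disjoint light cones, so $\Sigma_{ij}=0$ for them. In particular $\|\Sigma\|\le\Delta^{2p+1}$. Moreover,

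$$(1-\varepsilon)^2|E_x|\le C_\theta\le\sum_{ij\in E_x}\frac{1+\Sigma_{ij}}2+\varepsilon m,$$

which gives $\sum_{ij\in E_x}(1-\Sigma_{ij})\le6\varepsilon m$. The unit vectors $v_i=\Sigma^{1/2}e_i$ have $\|v_i-v_j\|^2=2(1-\Sigma_{ij})$. By the Cauchy–Schwarz inequality,

$$\sum_{ij\in E_x}\|v_i-v_j\|\le m\sqrt{12\varepsilon}.$$

Second, we localize these vectors by the square-root argument used for property A [23]. Choose a real polynomial $\psi$ within $\varepsilon$ of the square root on $[0,\Delta^{2p+1}]$. Let $u_i$ be $\psi(\Sigma)e_i$, normalized. Then $\|u_i-v_i\|\le2\varepsilon$, and $u_i$ is supported within distance $r=2p\deg\psi$ of $i$. The probability vectors $\pi_i(k)=u_i(k)^2$ satisfy $\|\pi_i-\pi_j\|_1\le2\|u_i-u_j\|$. Hence

$$\sum_{ij\in E_x}\|\pi_i-\pi_j\|_1\le2m(\sqrt{12\varepsilon}+4\varepsilon)\le15\sqrt\varepsilon\,m.$$

Third, we round by correlated sampling [24]. Draw independent uniform pairs $(k,y)\in V\times[0,1]$. Each vertex $i$ takes as its center the first $k$ whose pair has $y<\pi_i(k)$. Two vertices can get different centers only if the first pair accepted by either is not accepted by both. This has probability

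$$\frac{\|\pi_i-\pi_j\|_1}{\sum_k\max(\pi_i(k),\pi_j(k))}\le\|\pi_i-\pi_j\|_1.$$

Group the vertices by their centers. Every part has at most $L=\Delta^{r+1}$ vertices. For some outcome, at most $15\sqrt\varepsilon\,m$ edges of $E_x$ join different parts.

At least half of the edges leaving any part belong to $E_x$, since otherwise flipping that part would enlarge the cut $x$. So at most $30\sqrt\varepsilon\,m\le15\Delta\sqrt\varepsilon\,n\le\delta n$ edges of $G$ join different parts. Deleting one endpoint of each shows that $G$ is $(\delta,L)$-separable. ∎
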